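\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{Larger dihedral angles do not force\\ smaller hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We answer Bezdek's Kneser--Poulsen problem for hyperbolic polyhedra in the negative: in every dimension $n\ge3$, increasing the angle between each pair of facets can turn an arbitrarily small convex polytope into an arbitrarily large one. Using Kirszbraun's theorem we show that this requires the correspondence between the facets to have degree zero. Otherwise the second polytope is a $1$-Lipschitz image of part of the first.
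\end{abstract}

\section{Introduction}\label{sec:intro}

Hyperbolic space $\HH^n$ consists of the vectors $X=(t,x)\in\RR\times\RR^n$ with $t>0$ and $\ip XX=1$, where
$$
\ip{(t,x)}{(s,y)}=ts-x\cdot y,
$$
and its metric is given by $\cosh d(X,Y)=\ip XY$. A vector $A$ with $\ip AA=-1$ is the \textsl{normal} of the half-space $\{X\in\HH^n\mid\ip AX\ge0\}$, and $\ip AX$ is the hyperbolic sine of the signed distance from $X$ to its boundary. When two half-spaces overlap and neither contains the other, their \textsl{inner dihedral angle} $\theta=\angle(A,A')\in(-\infty,\pi)$ is defined by
$$
\ip A{A'}=
\begin{cases}
\cos\theta&\text{if }\theta\ge0;\\
\cosh\theta&\text{if }\theta\le0.
\end{cases}
$$
This is the usual angle if the two hyperplanes meet, and minus the distance between them if they do not.

By a \textsl{polytope} we mean a compact intersection of finitely many half-spaces, with nonempty interior, in which each half-space defines a different facet. Let $P$ and $Q$ be polytopes in $\HH^n$ with normals $A_i$ and $B_i$, for $i$ in the same set of labels. We call $Q$ \textsl{blunter} than $P$ if $\angle(B_i,B_j)\ge\angle(A_i,A_j)$ for all $i\ne j$, \textit{i.e.}, if
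\begin{equation}\label{eq:blunter}
\ip{B_i}{B_j}\le\ip{A_i}{A_j}\qquad\text{for all }i,j.
\end{equation}

The Kneser--Poulsen conjecture~\cite{Poulsen1954,Kneser1955} asserts that moving the centers of finitely many balls closer together cannot increase the volume of their union, and its companion asserts that this cannot decrease the volume of their intersection. Bezdek and Connelly proved both in the Euclidean plane~\cite{BC2002}, and Arman, Bondarenko, Prymak and Radchenko recently proved both for $n+5$ balls in $\RR^n$~\cite{ABPR2026}. Csik\'os and Horv\'ath proved the intersection inequality in $\HH^2$~\cite{CH2017}. For hemispheres the conjecture is a theorem in every dimension~\cite{BC2004}: a blunter \textsl{spherical} polytope has at least as much volume, with no assumption about the combinatorial type of either polytope.

The sign in Schl\"afli's formula~\cite{Milnor1994} changes with the sign of the curvature, so a hyperbolic polytope loses volume as its angles increase continuously. Bezdek asked for the corresponding discrete statement~\cite[Problem~7.4]{Bezdek2008}: if $Q\subset\HH^3$ is blunter than $P$, must $\vol Q\le\vol P$? Using Andreev's theorem, he proved the inequality for nonobtuse polyhedra of the same simple combinatorial type, and he proved it also for nonobtuse simplices of any dimension~\cite{Bezdek2005}. We show that the answer to his question is no, in every dimension $n\ge3$, and that the ratio $\vol Q/\vol P$ is unbounded (Theorem~\ref{thm:main}). We also identify the cause. The labeling defines a map between the spheres of normal directions, and unless its degree is zero, $Q$ is a $1$-Lipschitz image of a subset of $P$ (Theorem~\ref{thm:degree}). Thus Bezdek's inequality holds in all dimensions, obtuse angles allowed, whenever the labeling is a combinatorial equivalence. In the plane it holds for every labeling (Proposition~\ref{prop:plane}).

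\section{Geometric framework}\label{sec:framework}

Since $-\ip{A_i-A_j}{A_i-A_j}=2+2\ip{A_i}{A_j}$, condition~\eqref{eq:blunter} says that $A_i\mapsto B_i$ is a contraction for an indefinite metric. A contraction may collapse many normals almost to a point. For $Q$ to be compact, moreover, its normals need only include good approximations to finitely many prescribed ones, and a single path of finite length can visit all of these.

So the first idea is to look for a small polytope whose normals can be contracted onto a long path. The hyperplanes tangent to a Euclidean cylinder along one of its rulings all coincide. Those tangent to a hyperbolic tube of radius $\varepsilon$ do not: their normals move with speed $\sinh\varepsilon$. A tube with length of order $1/\varepsilon$ therefore supplies a path of any given length, at a cost in volume of order $\varepsilon^{n-2}$.

To find out when this cannot happen, we would like to extend the correspondence $A_i\mapsto B_i$ from half-spaces to points. The second idea is to make it an ordinary contraction by exchanging time coordinates. For $X=(t,x)$, $Y=(s,y)$, and a second such pair,
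\begin{equation}\label{eq:swap}
\ip X{X'}-\ip Y{Y'}=(t,y)\cdot(t',y')-(s,x)\cdot(s',x'),
\end{equation}
where the products on the right are Euclidean. Writing $A_i=(\alpha_i,a_i)$ and $B_i=(\beta_i,b_i)$, we see that \eqref{eq:blunter} makes $(\beta_i,a_i)\mapsto(\alpha_i,b_i)$ a contraction in $\RR^{n+1}$. Kirszbraun's theorem~\cite{Kirszbraun1934}, that a $1$-Lipschitz map from a subset of a Euclidean space to a Euclidean space has a $1$-Lipschitz extension to the whole space, then applies. Converting a sign condition for an indefinite form into a Lipschitz condition is a familiar device, used by Minty for monotone operators~\cite{Minty1962} and by Mess in anti-de Sitter geometry~\cite{Mess2007}.

The extension matches vectors $X$ with vectors $Y$, but it is parametrized by the mixed coordinates $(s,x)$, so it may miss some points $Y\in Q$. The third idea is to add up the inequalities satisfied by a matched pair, with nonnegative weights read off from the normal fan of $P$. The sum controls the extension at infinity, which reduces the existence of a match for $Y$ to the nonvanishing of a degree.

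\section{Lorentzian preliminaries}\label{sec:lorentz}

A vector $X=(t,x)$ is \textsl{future timelike} if $t>\|x\|$, and then we write $\widehat X=X/\sqrt{\ip XX}\in\HH^n$. Compactness of a polytope enters through the following fact.

\begin{lemma}\label{lem:cone}
Let $P$ be a polytope with normals $A_i$, and let
$$
K_P=\{X\in\RR\times\RR^n\mid\ip{A_i}X\ge0\text{ for all }i\}.
$$
Every nonzero $X\in K_P$ is future timelike, and $\widehat X\in P$. In particular, every $Y\in\HH^n$ has $\ip{A_i}Y>0$ for some $i$.
\end{lemma}

\begin{proof}
Join an interior point of $P$ to $X$ by a line segment. This segment lies in $K_P$. It avoids $0$, because $X\ne0$ and each $\ip{A_i}{\cdot}$ is positive at its other points. If $X$ were not future timelike, the segment would leave the set of future timelike vectors at a nonzero null vector, and normalizing the earlier points would give an unbounded subset of $P$. The last statement says that $-Y\notin K_P$.
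\end{proof}

Thus the image of $P$ in the Klein model, under $(t,x)\mapsto x/t$, is the Euclidean polytope
\begin{equation}\label{eq:klein}
\overline P=\{\xi\in\RR^n\mid a_i\cdot\xi\le\alpha_i\text{ for all }i\}.
\end{equation}
It has outward normals $a_i$, and it lies in a ball $\|\xi\|\le r$ with $r<1$.

The vectors supplied by Kirszbraun's theorem need not lie on $\HH^n$, so we also record the effect of normalizing them.

\begin{lemma}\label{lem:normalize}
Let $Y,Y'\in\HH^n$, and let $X,X'$ be future timelike, with $\ip XX\le1$ and $\ip{X'}{X'}\le1$. If $\ip{X-X'}{X-X'}\le\ip{Y-Y'}{Y-Y'}$, then $d(\widehat X,\widehat X')\ge d(Y,Y')$.
\end{lemma}

\begin{proof}
Write $X=\rho\widehat X$ and $X'=\rho'\widehat X'$, with $\rho,\rho'\in(0,1]$. The hypothesis is
$$
(\rho-\rho')^2-2\rho\rho'\bigl(\cosh d(\widehat X,\widehat X')-1\bigr)
\le-2\bigl(\cosh d(Y,Y')-1\bigr).
$$
Now drop the first term and use $\rho\rho'\le1$.
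\end{proof}

\section{Polytopes around segments and balls}\label{sec:tubes}

Both polytopes in the counterexample are circumscribed, the first about a thin tube. Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$, and let
$$
C(\sigma)=(\cosh\sigma,e_1\sinh\sigma)
$$
be a geodesic, with tangent $\dot C(\sigma)$. For an integer $m\ge1$, the set of labels $I_m$ consists of the pairs
$$
(k,V),\qquad k\in\{0,\ldots,m\},\quad V=(0,\pm e_j),\quad 2\le j\le n,
$$
together with $(0,-\dot C(0))$ and $(m,\dot C(m))$ for the two ends. In every case $\ip VV=-1$ and $\ip V{C(k)}=0$, so for $\varepsilon>0$,
\begin{equation}\label{eq:tubenormal}
A_{k,V}=C(k)\sinh\varepsilon+V\cosh\varepsilon
\end{equation}
is the normal of a half-space.

\begin{lemma}\label{lem:tube}
Let $n\ge2$ and $0<\varepsilon\le1/(2\sqrt n)$. The normals~\eqref{eq:tubenormal} define a polytope $P$ with
\begin{equation}\label{eq:tubevolume}
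\vol P\le(m+1)\,\kappa_{n-1}\,(2\sqrt n\,\varepsilon)^{n-1},
\end{equation}
where $\kappa_{n-1}$ is the volume of the unit ball in $\RR^{n-1}$. For distinct labels,
\begin{equation}\label{eq:tubegram}
1+\ip{A_{k,V}}{A_{k',V'}}\ge\frac{\varepsilon^2}2\max\{1,|k-k'|\}^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\ip{\dot C(\sigma)}{C(\sigma')}=\sinh(\sigma-\sigma')$ and $\ip{-\dot C(0)}{\dot C(m)}=\cosh m$. It follows that any two labels satisfy
\begin{equation}\label{eq:signs}
\ip V{C(k')}\ge0,
\qquad\text{and}\qquad
\ip V{V'}\ge0\ \text{ unless }V=V'.
\end{equation}
Hence
$$
1+\ip{A_{k,V}}{A_{k',V'}}
\ge\bigl(\cosh(k-k')-1\bigr)\sinh^2\varepsilon+\bigl(1+\ip V{V'}\bigr)\cosh^2\varepsilon.
$$
Both terms are nonnegative, and the first is at least $(k-k')^2\varepsilon^2/2$. If $k=k'$ then $V\ne V'$, so the second is at least $1$. This proves~\eqref{eq:tubegram}.

The point $X_{k,V}=C(k)\cosh\varepsilon+V\sinh\varepsilon\in\HH^n$ is orthogonal to $A_{k,V}$, while for any other label~\eqref{eq:signs} gives
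$$
\ip{A_{k',V'}}{X_{k,V}}
\ge\bigl(\cosh(k-k')+\ip V{V'}\bigr)\sinh\varepsilon\cosh\varepsilon>0.
$$
So $P$ has nonempty interior, and each half-space defines its own facet.

It remains to bound $P$. Every point of $\HH^n$ can be written as
$$
X=C(\sigma)\cosh\rho+(0,\omega)\sinh\rho,
$$
with $\rho\ge0$ and $\omega$ a unit vector orthogonal to $e_1$. The two end normals are $-\dot C(-\varepsilon)$ and $\dot C(m+\varepsilon)$, so $X\in P$ implies $-\varepsilon\le\sigma\le m+\varepsilon$. Choose $k\in\{0,\ldots,m\}$ with $|\sigma-k|\le1/2$, and $V=(0,\pm e_j)$ with $\pm e_j\cdot\omega\ge1/\sqrt n$. Then $\ip{A_{k,V}}X\ge0$ gives
$$
\tanh\rho\le\sqrt n\cosh(1/2)\tanh\varepsilon\le\frac65\sqrt n\,\varepsilon\le\frac35.
$$
Thus $\cosh\rho\le5/4$ and $\sinh\rho\le2\sqrt n\,\varepsilon$, so $P$ is compact. Integrating the volume element $\cosh\rho\,\sinh^{n-2}\!\rho\;d\sigma\,d\rho\,d\omega$ over this range gives~\eqref{eq:tubevolume}.
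\end{proof}

The second polytope is circumscribed about the ball of radius $R$ centered at $(1,0)$.

\begin{lemma}\label{lem:ball}
Let $R>0$ and $\delta=1/\cosh R$. Let $v_i$ be finitely many distinct unit vectors in $\RR^n$ such that every unit vector is within distance $\delta$ of one of them. Then the normals $B_i=(\sinh R,v_i\cosh R)$ define a polytope $Q$ containing a ball of radius $R$, and
\begin{equation}\label{eq:ballgram}
1+\ip{B_i}{B_j}=\frac{\|v_i-v_j\|^2}{2\delta^2}.
\end{equation}
\end{lemma}

\begin{proof}
In the Klein model the half-spaces are $v_i\cdot\xi\le\tanh R$. They contain the ball $\|\xi\|\le\tanh R$ and are tangent to it at distinct points, so each defines its own facet. Every $\xi$ has $v_i\cdot\xi\ge(1-\delta^2/2)\|\xi\|$ for some $i$. Hence on $Q$,
$$
\|\xi\|\le\frac{\tanh R}{1-\delta^2/2}=\frac{2\tanh R}{1+\tanh^2R}<1,
$$
and $Q$ is compact. Finally, $1+\ip{B_i}{B_j}=(1-v_i\cdot v_j)\cosh^2R$, which is~\eqref{eq:ballgram}.
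\end{proof}

\section{A blunter polytope can be larger}\label{sec:main}

Comparing~\eqref{eq:tubegram} with~\eqref{eq:ballgram} tells us how quickly the points of tangency may travel around the ball as we move along the tube.

\begin{theorem}\label{thm:main}
For every $n\ge3$, $R>0$ and $\eta>0$, there are polytopes $P,Q\subset\HH^n$, with normals $A_i$ and $B_i$, such that
$$
\angle(B_i,B_j)>\angle(A_i,A_j)\qquad\text{for all }i\ne j,
$$
while $\vol P<\eta$ and $Q$ contains a ball of radius $R$.
\end{theorem}

\begin{proof}
Let $\delta=1/\cosh R$. By joining the points of a finite net, choose a $1$-Lipschitz path $c:[0,\ell]\to\SSS^{n-1}$ that passes within $\delta/2$ of every unit vector, and set $c(\sigma)=c(\ell)$ for $\sigma>\ell$. The length $\ell>0$ depends only on $n$ and $R$. For $0<\varepsilon\le1/(2\sqrt n)$, put
$$
h=\frac{\varepsilon\delta}4
\qquad\text{and}\qquad
m=\Bigl\lceil\frac\ell h\Bigr\rceil,
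$$
and let $P$ be the polytope of Lemma~\ref{lem:tube}.

For each label $i=(k,V)\in I_m$, choose a unit vector $v_i$ within distance $h$ of $c(kh)$, in such a way that the $v_i$ are distinct. Every unit vector is within $\delta/2+2h\le\delta$ of some $v_i$. So Lemma~\ref{lem:ball} gives a polytope $Q$ that has the same labels as $P$ and contains a ball of radius $R$.

For distinct labels $i=(k,V)$ and $j=(k',V')$,
$$
\|v_i-v_j\|\le h\bigl(|k-k'|+2\bigr)\le\frac34\,\varepsilon\delta\max\{1,|k-k'|\}.
$$
Therefore, by~\eqref{eq:ballgram} and~\eqref{eq:tubegram},
$$
1+\ip{B_i}{B_j}<\frac{\varepsilon^2}2\max\{1,|k-k'|\}^2\le1+\ip{A_i}{A_j},
$$
and every angle is strictly larger in $Q$ than in $P$. On the other hand, \eqref{eq:tubevolume} gives
$$
\vol P\le\Bigl(\frac{4\ell}{\varepsilon\delta}+2\Bigr)\kappa_{n-1}(2\sqrt n\,\varepsilon)^{n-1}=O(\varepsilon^{n-2}).
$$
Since $n\ge3$, this is less than $\eta$ when $\varepsilon$ is small.
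\end{proof}

Neither polytope has a redundant half-space. All the inequalities are strict, so the example survives any sufficiently small perturbation of the normals, and both polytopes can be taken to be simple.

\section{Labelings of nonzero degree}\label{sec:degree}

In the example all the normal directions of $P$ are pushed close to a path. We now show that a topological collapse of this kind is the only way the volume can increase. Throughout this section $n\ge2$, and $Q$ is blunter than $P$.

Subdivide the normal fan of the Euclidean polytope~\eqref{eq:klein} into simplicial cones, without adding rays; any such subdivision will do. Each $x\in\RR^n$ then has a unique expansion $x=\sum_i\lambda_i(x)a_i$ with $\lambda_i(x)\ge0$ supported on the generators of one cone. The functions $\lambda_i$ are continuous and positively homogeneous, and the facets of $P$ with $\lambda_i(x)>0$ have a common point. Define
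\begin{equation}\label{eq:gamma}
A(x)=\sum_i\lambda_i(x)A_i=\bigl(\alpha(x),x\bigr),
\qquad
B(x)=\sum_i\lambda_i(x)B_i=\bigl(\beta(x),\gamma(x)\bigr).
\end{equation}
If $\xi\in\overline P$ is a common point of those facets, then $\alpha(x)=x\cdot\xi$. Hence
\begin{equation}\label{eq:alpha}
|\alpha(x)|\le r\|x\|,\qquad\text{where }r<1.
\end{equation}
By~\eqref{eq:blunter} and~\eqref{eq:alpha},
\begin{equation}\label{eq:nonzero}
\ip{B(x)}{B(x)}\le\ip{A(x)}{A(x)}<0\qquad\text{for }x\ne0,
\end{equation}
so $\gamma(x)\ne0$. The \textsl{degree} of the labeling is the degree of $\gamma/\|\gamma\|:\SSS^{n-1}\to\SSS^{n-1}$.

\begin{lemma}\label{lem:degree}
The degree is $\pm1$ if the labeling is a combinatorial equivalence. It is $1$ if the $A_i$ can be moved continuously to the $B_i$ with~\eqref{eq:blunter} holding throughout.
\end{lemma}

\begin{proof}
In the first case construct $\gamma'$ as in~\eqref{eq:gamma}, with $P$ and $Q$ interchanged. The maps $\gamma$ and $\gamma'$ send the normal cone of each face into the normal cone of the corresponding face. These cones contain no lines, so neither map vanishes away from $0$. For the same reason the segment from $x\ne0$ to $\gamma'(\gamma(x))$ avoids $0$. Thus the two degrees have product $1$.

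In the second case~\eqref{eq:nonzero} holds during the motion, which therefore gives a homotopy from the identity to $\gamma$ in $\RR^n\setminus\{0\}$.
\end{proof}

Next we exchange time coordinates. Given a map $g:\RR^{n+1}\to\RR^{n+1}$, say that $X=(t,x)$ is \textsl{matched} to $Y=(s,y)$ if $g(s,x)=(t,y)$.

\begin{lemma}\label{lem:match}
There is a $1$-Lipschitz map $g$ with $g(0)=0$ such that, whenever $X$ is matched to $Y$ and $X'$ is matched to $Y'$,
\begin{gather}
\ip{A_i}X\ge\ip{B_i}Y\qquad\text{for all }i,\label{eq:deeper}\\
\ip XX\le\ip YY,\qquad\ip{X-X'}{X-X'}\le\ip{Y-Y'}{Y-Y'}.\label{eq:farther}
\end{gather}
\end{lemma}

\begin{proof}
Let $w_i=(\beta_i,a_i)$ and $u_i=(\alpha_i,b_i)$. By~\eqref{eq:blunter} and~\eqref{eq:swap}, $u_i\cdot u_j\ge w_i\cdot w_j$, with equality when $i=j$. Hence
$$
\|pu_i-qu_j\|\le\|pw_i-qw_j\|\qquad\text{for all }p,q\ge0.
$$
So $pw_i\mapsto pu_i$ is a well defined $1$-Lipschitz map on a union of rays. Let $g$ be a Kirszbraun extension of it.

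Expanding $\|g(w)-pu_i\|^2\le\|w-pw_i\|^2$ and letting $p\to\infty$ shows that $g(w)\cdot u_i\ge w\cdot w_i$. By~\eqref{eq:swap}, this is~\eqref{eq:deeper}. In the same way, $\|g(w)\|\le\|w\|$ and $\|g(w)-g(w')\|\le\|w-w'\|$ are the two inequalities in~\eqref{eq:farther}.
\end{proof}

Fix such a map $g$. To produce matched pairs we use the continuation principle of Leray and Schauder~\cite{LS1934}. Let $D\subset\RR^n$ be a closed ball, and let $\Phi:[0,T]\times D\to\RR^n$ be continuous, with no zeros on $[0,T]\times\partial D$. The principle states that if $\Phi(0,\cdot)$ has nonzero degree on $\partial D$, then some connected set of zeros of $\Phi$ meets both $\{0\}\times D$ and $\{T\}\times D$.

\begin{lemma}\label{lem:exist}
Suppose the degree is nonzero, and let $Y(\tau)$, $0\le\tau\le T$, be a path in $\HH^n$. There is a connected set of pairs $(\tau,X)$, with $X$ matched to $Y(\tau)$, on which $\tau$ takes both values $0$ and $T$. In particular, some $X$ is matched to each $Y\in\HH^n$.
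\end{lemma}

\begin{proof}
Write $Y(\tau)=(s,y)$ and $g(s,x)=(t,z)$, so that $t$ and $z$ are continuous functions of $(\tau,x)$. The vector $(t,x)$ is matched to $(s,z)$, and we want zeros of $\Phi(\tau,x)=z-y$. Multiplying~\eqref{eq:deeper} by $\lambda_i(x)$ and summing gives
$$
t\alpha(x)-\|x\|^2\ge s\beta(x)-z\cdot\gamma(x).
$$
Since $|t|\le s+\|x\|$, it follows from~\eqref{eq:alpha} that
$$
\Phi(\tau,x)\cdot\gamma(x)
\ge\|x\|^2-t\alpha(x)+\ip{B(x)}{Y(\tau)}
\ge(1-r)\|x\|^2-M\|x\|,
$$
for a constant $M$ independent of $\tau$ and $x$. On the boundary of a large ball $D$ centered at $0$, the right side is positive. There $\Phi(\tau,\cdot)$ has no zeros and is linearly homotopic to $\gamma$ in $\RR^n\setminus\{0\}$, so the continuation principle applies.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $n\ge2$, and let $Q\subset\HH^n$ be blunter than $P$ under a labeling of nonzero degree. Then $Q$ is a $1$-Lipschitz image of a subset of $P$, and $\partial Q$ is a $1$-Lipschitz image of a subset of $\partial P$. The volume, surface area, diameter and inradius of $Q$ are at most those of $P$, and the volumes are equal only if $P$ and $Q$ are congruent.
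\end{theorem}

\begin{proof}
Consider the matched pairs with $X\in K_P$ and $Y\in\HH^n$. By Lemma~\ref{lem:cone} applied to $Q$, some $\ip{B_i}Y$ is positive, so $X\ne0$ by~\eqref{eq:deeper}. Thus $X$ is future timelike and $\widehat X\in P$. By~\eqref{eq:farther} and Lemma~\ref{lem:normalize}, the rule
$$
f(\widehat X)=Y
$$
is a well defined $1$-Lipschitz map from a subset of $P$ to $\HH^n$.

Given $Y\in Q$, Lemma~\ref{lem:exist} provides a matched $X$, and \eqref{eq:deeper} puts it in $K_P$. So $f$ maps $F=f^{-1}(Q)$ onto $Q$. A $1$-Lipschitz map increases neither Hausdorff measure nor diameter, which gives two of the inequalities. Moreover, since $\ip XX\le1$,
$$
\ip{A_i}{\widehat X}\ge\ip{A_i}X\ge\ip{B_i}Y\ge0.
$$
Thus $\widehat X$ is at least as far from each facet hyperplane of $P$ as $Y$ is from the corresponding one of $Q$. This compares the inradii.

Now let $Z\in\partial Q$, and let $Y(\tau)$ be the unit speed geodesic leaving $Q$ at $Z$ perpendicular to a facet containing $Z$. Apply Lemma~\ref{lem:exist} with $T$ greater than the diameter of $P$. At $\tau=0$ every matched $X$ lies in $K_P$. At $\tau=T$ none does, because $f$ is $1$-Lipschitz. By connectedness, some $X\in\partial K_P$ is matched to some $Y(\tau)$, and then $\widehat X\in\partial P$. The nearest point projection $\Pi:\HH^n\to Q$ is $1$-Lipschitz, and $\Pi(f(\widehat X))=Z$. So $\Pi\circ f$ maps a subset of $\partial P$ onto $\partial Q$, which compares the surface areas.

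Finally, suppose $\vol P=\vol Q$. The closure of $F$ has full volume in $P$ and so equals $P$. Hence $f|_F$ extends to a $1$-Lipschitz map of $P$ onto $Q$, which we again call $f$. Let $E\subseteq P$ be the union of two externally tangent closed balls of equal radius. Then
$$
\vol P=\vol Q\le\vol f(E)+\vol(P\setminus E),
$$
so $\vol f(E)\ge\vol E$. But $f(E)$ lies in the two balls of that radius about the images of the centers. These balls therefore have disjoint interiors, and $f$ preserves the distance between the centers. Thus $f$ preserves distances near each interior point of $P$, and agrees there with a unique isometry of $\HH^n$. Since the interior is connected, the isometry is the same everywhere, and it carries $P$ onto $Q$.
\end{proof}

Every labeling of two simplices is a combinatorial equivalence. So if each dihedral angle of a compact simplex $Q$ is at least the corresponding angle of a compact simplex $P$, all the conclusions of Theorem~\ref{thm:degree} hold, whether or not the angles are obtuse.

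\section{Polygons}\label{sec:polygons}

When $n=2$ the estimate $O(\varepsilon^{n-2})$ no longer tends to zero, and no other construction can replace it. The reason is that a closed curve of degree zero on a circle must retrace its steps.

\begin{proposition}\label{prop:plane}
If $Q\subset\HH^2$ is blunter than $P$, then $\area Q\le\area P$.
\end{proposition}

\begin{proof}
By the Gauss--Bonnet theorem, the exterior angles of $Q$ sum to $L=2\pi+\area Q$. Mark the sides of $Q$ in cyclic order on a circle $\Gamma$ of length $L$, separating consecutive marks by the exterior angle between the two sides. Each gap is less than $\pi$.

Suppose the lines containing sides $i$ and $j$ of $Q$ meet at a point $Z$. The convex hull of $Q\cup\{Z\}$ has exterior angle $\pi-\angle(B_i,B_j)$ at $Z$. This vertex replaces one of the two chains of vertices of $Q$ between sides $i$ and $j$, and the other chain is unchanged. The area has not decreased, so the exterior angles along the replaced chain sum to at most $\pi-\angle(B_i,B_j)$. Hence the marks $i$ and $j$ are within this distance on $\Gamma$.

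If sides $i$ and $j$ are consecutive in $P$, then $\angle(B_i,B_j)\ge\angle(A_i,A_j)>0$, so the corresponding lines of $Q$ do meet. Following the sides of $P$ in order therefore gives a closed walk on $\Gamma$ that visits every mark and has length at most $2\pi+\area P$. If the walk covers $\Gamma$, its length is at least $L$. If not, it lies in an arc containing all the marks, and must travel from the first to the last and back, so its length exceeds $2(L-\pi)>L$. In either case $L\le2\pi+\area P$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For $n\ge2$, Bezdek's inequality holds for all polytopes in $\HH^n$ iff $n=2$, and every counterexample has degree zero. Theorem~\ref{thm:degree} uses~\eqref{eq:blunter} for all pairs of facets, as his problem does. It therefore contains his theorem for nonobtuse simplices but not his theorem for nonobtuse polyhedra, which compares only the angles at edges~\cite{Bezdek2005}. Our counterexample does not bear on the Kneser--Poulsen conjecture for balls, since there a contraction is expected to enlarge the intersection, as it does here.

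The polyhedra in Theorem~\ref{thm:main} have many faces, and we have made no attempt to economize. Since a tetrahedron cannot be a counterexample, it would be interesting to know the least number of faces for which Bezdek's inequality fails in $\HH^3$.

\end{document}
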